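# A Stable Characterization of Scoring Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voting rule is consistent if, whenever two districts have common winners, exactly these candidates win in the union of the districts. Young's theorem shows that this axiom essentially characterizes scoring rules, but it says nothing about rules that violate the axiom only rarely. We prove a quantitative version of the theorem for random ballots. If an anonymous and neutral rule differs from every scoring rule on a $\delta$-fraction of the profiles with $n$ voters, where $n$ is large, then it violates consistency with probability $\Omega(\delta^{40})$ for two districts of size $O(\delta^{-80}n)$. The exponents are absolute, and the hidden constants do not depend on the rule or on $n$. From this, we derive a characterization of the rules that are consistent with probability tending to one. Finally, we show that all anonymous and neutral Condorcet extensions violate consistency with probability bounded away from zero, and we give an asymptotic characterization of Borda's rule.

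## 1 Introduction

Votes are often counted in parts: by constituency, by department, or by day of polling. It is hard to defend an outcome in which both halves of an electorate elect the same candidate while the whole electorate elects someone else. The axiom that excludes this *multiple districts paradox* is called consistency, or reinforcement. Smith [23] and Young [25] showed that, together with mild standard conditions, it singles out the scoring rules.

An election designer may be content with less. A paradox that almost never occurs is a weak reason to give up an otherwise attractive rule, so one has to ask whether a characterization survives when its axioms may fail with small probability. This is known for Arrow's theorem [14, 15, 17] and for the Gibbard–Satterthwaite theorem [10, 13, 18]. To our knowledge, it has remained open for Young's theorem, even in qualitative form. The classical proofs rely on exactly tied and exactly symmetric profiles. Such profiles have vanishing probability, so an almost consistent rule may behave arbitrarily on all of them.

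In this paper, we show that Young's theorem is stable: a rule can make the paradox rare only by almost always agreeing with a scoring rule.

**Our Contribution.** We consider rankings, approval ballots, or any other finite set of ballots, drawn independently from a neutral distribution. Our main result (Theorem 1) bounds the distance of an anonymous and neutral rule from a scoring rule by a fixed power of its paradox probability, up to a term that vanishes with the number of voters. No continuity or monotonicity is assumed. This yields a characterization of the asymptotically consistent rules (Corollary 1), as well as results on Condorcet extensions (Theorem 2) and on Borda's rule (Theorem 3). Figure 1 gives an overview.

The starting point of the proof is an idea of Dong and Lederer [4]. To study a voting rule on a given profile, they add many copies of an auxiliary profile that settles everything except the choice of interest. They then describe this choice by a separating hyperplane. We replace the auxiliary profile by a large *random* one. Averaging over it makes the effect of the given profile almost linear, which produces the hyperplane explicitly and tolerates errors.

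| An anonymous and neutral rule that is … | is … |
|---|---|
| consistent with probability $1-\varepsilon$ | $O(\varepsilon^{1/40}+n^{-1/8})$-close to a scoring rule |
| asymptotically consistent | asymptotically a scoring rule |
| asymptotically consistent and avoids Condorcet losers | asymptotically Borda's rule |
| a Condorcet extension ($m\ge3$) | inconsistent with probability $\Omega(1)$ |

*Figure 1: Overview of the results. The last two rows concern rankings.*

**Related Work.** Myerson [19] and Pivato [22] extend Young's theorem to abstract ballots. Consistency also underlies characterizations of Kemeny's rule [26], of committee voting rules [4, 5], and of sequential rules for rank aggregation [16]. All of these results require the axiom to hold exactly.

The study of stability in social choice goes back to Kalai [14]. Besides the results mentioned above, it covers judgment aggregation [7, 20]. The likelihood of the multiple districts paradox has been examined for particular rules [3, 9], whereas our lower bound holds for all anonymous and neutral rules. Condorcet extensions are known to be inconsistent [26], and Brandt et al. [2] study how few voters suffice for this. Xia [24] proves probabilistic incompatibilities of the Condorcet criterion with other axioms, such as participation.

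Two further ideas in our proof have precedents. Comparing the effect of a small block of voters with the linear part of a function resembles Peres's argument for the noise stability of weighted majorities [21]. Our last step counts Condorcet cycles in a Gaussian limit, as is common in work on Arrow's theorem [14, 17].

## 2 The Model

Let $A$ be a set of $m\ge2$ candidates, and let $B$ be a finite set of ballots on which the permutations of $A$ act. We fix a distribution $\mu$ on $B$ that has full support and is invariant under these permutations. The standard example is *impartial culture*, where $\mu$ is uniform on the rankings of $A$.

A *profile* $X$ is a finite non-empty sequence of ballots. Its size is $|X|$, and $X+Y$ denotes concatenation. A *random profile* consists of independent ballots drawn from $\mu$. Different random profiles are independent unless one is built from the other.

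A *social choice function (SCF)* $F$ maps each profile to a non-empty subset of $A$. We always assume the following two conditions.

- **Anonymity:** $F(X)$ does not depend on the order of the ballots.
- **Neutrality:** $F(\tau X)=\tau F(X)$ for every permutation $\tau$ of $A$.

The letters $c$ and $C$ denote positive constants that depend only on $m$, $B$, and $\mu$, and that may change from line to line. We write $y^-=\max(-y,0)$. For $u:B\to\mathbb R$, let $u(X)$ be the sum of $u$ over the ballots of $X$, and let $\|u\|=(\mathbb E_\mu u^2)^{1/2}$. We call $u$ *centered* if $\mathbb E_\mu u=0$.

Let $H\subseteq\mathbb R^B$ be the space of vectors with coordinate sum zero. Centered functions are precisely the linear functionals on $H$. Let $x$ be the vector of ballot counts of a random profile of size $q$. The multivariate Berry–Esseen theorem [1] gives a centered Gaussian vector $\Gamma$, with full support on $H$ and the covariance of $(x-q\mu)/\sqrt q$, such that

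$$\big|\Pr[(x-q\mu)/\sqrt q\in S]-\Pr[\Gamma\in S]\big|\le C/\sqrt q\quad\text{for all convex }S\subseteq H.\tag{G}$$

### 2.1 Consistency with High Probability

A pair of profiles $(X,Y)$ is *consistent* if $F(X)\cap F(Y)=\emptyset$ or $F(X+Y)=F(X)\cap F(Y)$. Young's axiom requires this of all pairs.

**Definition 1.** Let $\operatorname{inc}(p,q)$ be the probability that two random profiles of sizes $p$ and $q$ form an inconsistent pair. An SCF is *asymptotically consistent* if, for all fixed $k,l\in\mathbb N$, we have $\operatorname{inc}(kn,ln)\to0$ as $n\to\infty$.

It is convenient to share the win among tied candidates. Let $f_a(X)=1/|F(X)|$ if $a\in F(X)$, and $f_a(X)=0$ otherwise. By neutrality, $\mathbb E f_a(X)=1/m$ for random profiles of every size. Moreover,

$$(X,Y)\text{ consistent and }a\in F(Y)\quad\Longrightarrow\quad f_a(X+Y)\ge f_a(X).\tag{M}$$

Indeed, if $a\in F(X)$, then $a\in F(X+Y)\subseteq F(X)$, and otherwise $f_a(X)=0$.

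### 2.2 Scoring Rules

A *scoring function* $s$ consists of functions $s_a:B\to\mathbb R$ with $s_{\tau a}(\tau\beta)=s_a(\beta)$ for all candidates $a$, ballots $\beta$, and permutations $\tau$. The *scoring rule* $F_s$ chooses the candidates that maximize $s_a(X)$. For rankings, these are the positional scoring rules. For approval ballots, they are the variants of approval voting that weight ballots by their size.

The *trivial rule* $F_0$ always chooses $A$. Every other scoring rule is induced by a *normalized* scoring function, which satisfies $\sum_a s_a=0$ and $\|s_a\|=1$. In this case, every $s_a$ is centered and $s_a\ne s_b$ for $a\neq b$.

For a random profile $X$ of size $q$, let $\operatorname{dis}_q(s)=\Pr[F(X)\ne F_s(X)]$. Rules that are close to a scoring rule are almost consistent.

**Proposition 1.** *For every scoring function $s$, we have $\operatorname{inc}(p,q)\le\operatorname{dis}_p(s)+\operatorname{dis}_q(s)+\operatorname{dis}_{p+q}(s)$.*

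*Proof.* Scoring rules are consistent. Hence, $(X,Y)$ can be inconsistent for $F$ only if $F$ and $F_s$ differ on $X$, $Y$, or $X+Y$. ∎

## 3 Characterization of Scoring Rules

We now prove a converse of Proposition 1. The argument has three steps, which we sketch here and prove in the appendix.

For integers $K$ and $n$, we call $F$ *$(K,n)$-consistent* if $\operatorname{inc}(kn,ln)\le K^{-10}$ for all $k,l\le m^2K^{16}$. We use the two auxiliary sizes
$$M=K^6n\qquad\text{and}\qquad N=K^{16}n.$$
The first step finds a scoring function for which the winners are rarely far below average.

**Proposition 2.** *If $F$ is $(K,n)$-consistent and $K,n\ge C$, then one of the following holds.*

*(a) $\operatorname{dis}_{kn}(0)\le CK^{-10}$ for all $k\le K$.*

*(b) There is a normalized scoring function $s$ such that, for all $a\in A$ and random profiles $Y$ whose size is a multiple of $n$ and at most $M$,*
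$$\Pr\big[a\in F(Y)\text{ and }s_a(Y)\le-\sqrt M\big]\le CK^{-5}.$$

*Proof Sketch.* Add $Y$ to a random profile of size about $N$. If $a\in F(Y)$, then by (M) this does not lower the expected share of $a$. The change in this share is almost linear in $Y$, and its linear part defines $s_a$. A coloring argument shows that the linear part is not negligible. ∎

The second step separates the candidates in pairs. A *comparison system* consists of centered functions $v_{ab}:B\to\mathbb R$ for $a\neq b$ such that $\|v_{ab}\|=1$, $v_{ba}=-v_{ab}$, and $v_{\tau a,\tau b}(\tau\beta)=v_{ab}(\beta)$. Its *loss* on random profiles $Y$ of size $q$ is
$$\eta_q=\mathbb E\big[\mathbf 1[a\in F(Y)]\,v_{ab}(Y)^-\big]/\sqrt q.$$
By neutrality, this value does not depend on $a$ and $b$.

**Proposition 3.** *In case (b) of Proposition 2, there is a comparison system with $\eta_{kn}\le C\sqrt k\,K^{-3/2}$ for all $k\le K$.*

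*Proof Sketch.* Add $Y$ to a random profile in which all candidates other than $a$ and $b$ have low scores. Proposition 2 eliminates these candidates, so only a contest between $a$ and $b$ remains. The linear part of this contest defines $v_{ab}$. ∎

The last step turns pairwise comparisons into scores.

**Proposition 4.** *Let $v$ be a comparison system and let $t_a=\frac1m\sum_{b\ne a}v_{ab}$. Then $t$ is a scoring function, and for all sizes $p$ and $q$,*
$$\operatorname{dis}_q(t)\le C\big(\eta_q^{1/2}+\eta_p^{1/6}+p^{-1/8}+q^{-1/2}\big).$$

*Proof Sketch.* If $v_{ab}$ were far from $t_a-t_b$, then with substantial probability every candidate would clearly lose some comparison. Since $F$ must choose a candidate, the loss would be large. ∎

Together, these propositions give our main result.

**Theorem 1.** *Let $F$ be an anonymous and neutral SCF, $n\in\mathbb N$, and $\varepsilon\in(0,1)$. If $\operatorname{inc}(kn,ln)\le\varepsilon$ for all $k,l\le\varepsilon^{-2}$, then there is a scoring function $s$ such that*
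$$\operatorname{dis}_{kn}(s)\le C\big(\varepsilon^{1/40}+n^{-1/8}\big)\qquad\text{for all }k\le\varepsilon^{-1/10}.$$

*Proof.* By enlarging $C$, we may assume that $n$ and $1/\varepsilon$ exceed any given constant. Let $K=\lfloor\varepsilon^{-1/10}\rfloor$. Then $\varepsilon\le K^{-10}$ and $m^2K^{16}\le\varepsilon^{-2}$, so $F$ is $(K,n)$-consistent.

In case (a) of Proposition 2, we take $s=0$. In case (b), Proposition 3 gives a comparison system with $\eta_n\le CK^{-3/2}$ and $\eta_{kn}\le CK^{-1}$ for all $k\le K$. Proposition 4 with $p=n$ and $q=kn$ then shows that $\operatorname{dis}_{kn}(t)\le C(K^{-1/4}+n^{-1/8})$ for all $k\le K$. ∎

In particular, suppose that $n\ge C\delta^{-8}$ and $\operatorname{dis}_n(s)\ge\delta$ for all $s$. Then $\operatorname{inc}(kn,ln)\ge c\delta^{40}$ for some $k,l\le C\delta^{-80}$. In the limit, we obtain an equivalence.

**Corollary 1.** *An anonymous and neutral SCF is asymptotically consistent if and only if there are scoring functions $s^1,s^2,\dots$ such that $\operatorname{dis}_{kn}(s^n)\to0$ as $n\to\infty$ for every fixed $k$.*

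*Proof.* Proposition 1 gives the "if" direction. Conversely, for each fixed $\varepsilon$, the hypothesis of Theorem 1 concerns finitely many pairs $(k,l)$, so it holds for all large $n$. It therefore also holds for a sequence $\varepsilon_n$ that tends to zero slowly enough, and Theorem 1 provides $s^n$. ∎

**Remark 1.** Districts of equal size do not suffice for Theorem 1. Let $A=\mathbb Z_3$ and assume impartial culture. If $3\nmid|X|$, let $F$ choose the average of the voters' top candidates, computed in $\mathbb Z_3$. Otherwise, let $F$ be the plurality rule. Every permutation of $\mathbb Z_3$ is affine, so $F$ is neutral. Moreover, $\operatorname{inc}(n,n)=0$ whenever $3\nmid n$.

For such $n$, resampling one ballot changes the outcome of $F$ with probability $2/3$. By (G), it changes the outcome of a scoring rule with probability $O(n^{-1/2})$. Hence, $\operatorname{dis}_n(s)\ge1/3-o(1)$ for every $s$.

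**Remark 2.** The scoring function in Corollary 1 has to depend on $n$. For three candidates, apply the score vector $(1,\sin^2\log\log(q+2),0)$ to profiles of size $q$. This vector changes by $o(1)$ between the sizes $n$ and $kn$, so the rule is asymptotically consistent by (G). Yet it oscillates forever between plurality and anti-plurality.

## 4 Consequences for Specific Voting Rules

In this section, we assume impartial culture and $m\ge3$. Let $w_{ab}(\beta)=1$ if $\beta$ ranks $a$ above $b$, and $w_{ab}(\beta)=-1$ otherwise. These functions are centered. Taking one for each unordered pair, they are linearly independent, since swapping two adjacent candidates in a ranking changes only one of them.

A candidate $a$ is a *Condorcet winner* if $w_{ab}(X)>0$ for all $b\neq a$, and a *Condorcet loser* if $w_{ab}(X)<0$ for all $b\ne a$. A *Condorcet extension* chooses only the Condorcet winner whenever there is one. For these rules, the multiple districts paradox does not disappear in large elections.

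**Theorem 2.** *For every anonymous and neutral Condorcet extension and every $n\ge C$, there are $k,l\le C$ with $\operatorname{inc}(kn,ln)\ge c$.*

*Proof.* Name the candidates $1,\dots,m$, and let $s$ be normalized. We claim that the open cone in $H$ defined by $s_2>s_1$ and $w_{1d}>0$ for all $d\ne1$ is non-empty. Otherwise, Farkas' lemma gives $s_1-s_2=\sum_{d\ne1}\lambda_dw_{1d}$. Exchanging candidates $1$ and $2$ and adding the two equations yields $\sum_{d\ge3}\lambda_d(w_{1d}+w_{2d})=0$. Thus $\lambda_d=0$ for $d\ge3$, and $s_a-s_b=\lambda_2w_{ab}$ for all pairs by symmetry. Summing over a cycle of three candidates gives $\lambda_2=0$, contradicting $s_1\ne s_2$.

So $\Gamma$ lies in this cone with positive probability. This probability is continuous in $s$, and the normalized scoring functions form a compact set. It is therefore at least a constant $\delta>0$. For profiles in the cone, $F$ chooses $\{1\}$, whereas neither $F_s$ nor $F_0$ does. By (G), every scoring function $s$ satisfies $\operatorname{dis}_n(s)\ge\delta-C/\sqrt n$. The claim follows from Theorem 1 with a sufficiently small constant $\varepsilon$. ∎

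Borda's rule is induced by $s_a=\sum_{b\ne a}w_{ab}$. It is classical that no other scoring rule always avoids Condorcet losers [8, 23]. We obtain an asymptotic counterpart for arbitrary rules.

**Theorem 3.** *An anonymous and neutral SCF agrees with Borda's rule with probability tending to one if and only if it is asymptotically consistent and chooses a Condorcet loser with probability tending to zero.*

*Proof.* A Condorcet loser has a negative Borda score, and the Borda scores sum to zero. Together with Proposition 1, this gives the "only if" direction.

For the converse, take the functions $s^n$ from Corollary 1, each normalized or zero, and let $s$ be a limit point. A Condorcet loser exists with probability bounded away from zero, so $s\ne0$. By (G), the two non-empty open cones
$$\{s_1>s_d\text{ for all }d\ne1\}\qquad\text{and}\qquad\{w_{1d}<0\text{ for all }d\ne1\}$$
are disjoint. By Farkas' lemma, a functional that separates them can be written as
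$$\sum_{d\neq1}\lambda_d(s_1-s_d)=\sum_{d\ne1}\lambda'_dw_{1d},$$
where $\lambda$ and $\lambda'$ are non-negative and non-zero. Averaging over the permutations that fix candidate $1$ shows that $s_1$ is a positive multiple of $\sum_{d\neq 1}w_{1d}$.

Hence, $s^n$ converges to the normalized Borda function. Ties have probability zero under $\Gamma$, so (G) shows that $F_{s^n}$, and thus $F$, agrees with Borda's rule with probability tending to one. ∎

## 5 Conclusion

We have shown that Young's characterization does not depend on rare profiles. An anonymous and neutral rule that seldom exhibits the multiple districts paradox is close to a scoring rule, with a polynomial relation between the two error probabilities. Consequently, large electorates do not reconcile consistency with the Condorcet criterion.

Several quantitative questions remain. We have not optimized the exponents, and our proof does not give constants that are polynomial in $m$. It also compares districts whose size ratio grows with $1/\varepsilon$. Remark 1 shows that equal sizes are not enough in general, but a bounded set of ratios might be.

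## A Appendix: Proofs

### A.1 Auxiliary Results

Let $u\neq0$ be centered and let $Y$ be a random profile of size $q$. For all $y\in\mathbb R$ and $\xi>0$, (G) implies
$$\Pr\big[|u(Y)+y|\le\xi\sqrt q\,\|u\|\big]\le\xi+C/\sqrt q.\tag{1}$$
Taking $\xi=1/(4m)$, we see that for $q\ge C$ and every event $\mathcal A$ of probability at least $1/m$,
$$\mathbb E\big[\mathbf 1_{\mathcal A}\,|u(Y)+y|\big]\ge\sqrt q\,\|u\|/(8m^2).\tag{2}$$
This inequality trivially holds for $u=0$, too.

We also use two standard inequalities.

- **Hoeffding's inequality** [12]: if $u$ is centered and $|u|\le C$, then $\Pr[|u(Y)|\ge y]\le2\exp(-cy^2/q)$.
- **The Efron–Stein inequality** [6]: let $\varphi$ be a function of independent blocks, and let $\varphi^{(i)}$ be its value after resampling block $i$. Then
$$\operatorname{Var}\varphi\le\tfrac12\sum_i\mathbb E(\varphi-\varphi^{(i)})^2=\sum_i\mathbb E\operatorname{Var}(\varphi\mid\text{all blocks except }i).$$

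Our first lemma states that a small group of voters has an almost linear effect.

**Lemma 1.** *Let $g$ be a symmetric function of $r$ random ballots with $|g|\le1$, let $Y$ consist of $q$ of these ballots, and let $\kappa=q/r$. Define $u(\beta)=\mathbb E[g\mid\text{the first ballot is }\beta]-\mathbb Eg$. Then*
$$\mathbb E[g\mid Y]=\mathbb Eg+u(Y)+\rho(Y),$$
*where the three terms are orthogonal, $\mathbb E\rho^2\le\kappa^2$, and $q\|u\|^2\le\operatorname{Var}\mathbb E[g\mid Y]\le\kappa$.*

*Proof.* Write $g=\sum_Sg_S$ for the orthogonal Hoeffding decomposition [11], where $S$ ranges over sets of voters. Conditioning on $Y$ keeps exactly the terms whose voters all belong to $Y$. The singletons among them sum to $u(Y)$.

Let $W_d=\sum_{|S|=d}\mathbb Eg_S^2$, so that $\sum_{d\ge1}W_d\le1$. By symmetry, the remaining terms with $|S|=d$ have total weight $W_d\binom qd/\binom rd\le W_d\kappa^d$. All claims follow by summing over $d$. ∎

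The next lemma is our randomized form of the padding argument.

**Lemma 2.** *Let $P,Z,Y$ be random profiles, where $P$ may be empty. Put $X=P+Z$, $q=|Y|$, $r=|Z|+|Y|$, and $\kappa=q/r$. Let $g$ be an anonymous function from profiles to $[-1,1]$. Let $\mathcal E$ be an event determined by $P$, and let $\mathcal A$ be an event determined by $Y$ with $\Pr[\mathcal A]\ge1/m$. Suppose that*
$$\mathbb E[\mathbf 1_{\mathcal E}\,g(X+Y)]=\mathbb E[\mathbf 1_{\mathcal E}\,g(X)]\qquad\text{and}\qquad\Pr[\mathcal E,\ \mathcal A,\ g(X+Y)<g(X)]\le\gamma.$$
*Define*
$$u(\beta)=\mathbb E[\mathbf 1_{\mathcal E}\,g(X+Y)\mid\text{the first ballot of }Y\text{ is }\beta]-\mathbb E[\mathbf 1_{\mathcal E}\,g(X+Y)],$$
$$V=\mathbb E_P\big[\mathbf 1_{\mathcal E}\operatorname{Var}_Y\mathbb E_Z\,g(P+Z+Y)\big].$$
*Then the following statements hold.*

*(i) $\mathbb E[\mathbf 1_{\mathcal A}\,u(Y)^-]\le2\gamma+\kappa$.*

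*(ii) If $q\ge C$, then $\sqrt q\,\|u\|\ge V/(8m^2\sqrt\kappa)-4\gamma-3\kappa$.*

*Moreover, $u$ does not depend on how the $r$ ballots are divided between $Z$ and $Y$.*

*Proof.* The last claim follows from anonymity. Let
$$D(P,Y)=\mathbb E_Z[g(P+Z+Y)-g(P+Z)].$$
For fixed $P$, Lemma 1 gives $D(P,Y)=y_P+u_P(Y)+\rho_P(Y)$. Here $y_P$ is a constant, $\mathbb E\rho_P^2\le\kappa^2$, and $\sigma_P:=\sqrt q\,\|u_P\|\le\sqrt\kappa$.

The first assumption says that $\mathbb E[\mathbf 1_{\mathcal E}y_P]=0$. Hence,
$$\bar D(Y):=\mathbb E_P[\mathbf 1_{\mathcal E}D(P,Y)]=u(Y)+\rho(Y)\qquad\text{with }\mathbb E|\rho|\le\kappa.$$
The second assumption and the convexity of $y\mapsto y^-$ give
$$\mathbb E[\mathbf 1_{\mathcal A}\bar D^-]\le\mathbb E[\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal A}D^-]\le2\gamma,$$
which proves (i).

For (ii), we estimate $\mathbb E[\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal A}|D|]$ in two ways. Since $|D|=D+2D^-$, it is at most
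$$\mathbb E[\mathbf 1_{\mathcal A}\bar D]+4\gamma\le\sqrt q\,\|u\|+\kappa+4\gamma.$$
By (2), applied for each fixed $P$, it is at least $\mathbb E[\mathbf 1_{\mathcal E}\sigma_P]/(8m^2)-\kappa$. Finally, $\operatorname{Var}_YD\le\sigma_P^2+\kappa^2\le\sqrt\kappa\,\sigma_P+\kappa^2$. Therefore $\mathbb E[\mathbf 1_{\mathcal E}\sigma_P]\ge V/\sqrt\kappa-\kappa^{3/2}$, and (ii) follows. ∎

### A.2 Proof of Proposition 2

Throughout, $F$ is $(K,n)$-consistent and $K,n$ are sufficiently large. Let $\pi$ be the probability that $F$ chooses all of $A$ on a random profile of size $N$.

We use the following consequence of neutrality. On random profiles of any size, each set $S\subsetneq A$ is the outcome with probability at most $1/2$, because some other set is equally likely.

**Lemma 3.** *If $\pi>3/4$, then case (a) holds.*

*Proof.* Let $|X|=N$ and $|Y|=kn$ with $k\le K$, and put $\kappa=|Y|/|X+Y|\le K^{-15}$. Fix $S\subsetneq A$ and let $p=\Pr[F(Y)=S]$.

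If $F(X)=A$ and the pair is consistent, then $F(X+Y)=F(Y)$. Hence,
$$\Pr[F(Y)=F(X+Y)=S]\ge3p/4-K^{-10}.$$
On the other hand, apply Lemma 1 to $g=\mathbf 1[F(X+Y)=S]$. By the Cauchy–Schwarz inequality, the same probability is at most $p/2+\sqrt{p\kappa}$, and $\sqrt{p\kappa}\le p/8+2\kappa$. Thus $p\le8K^{-10}+16\kappa$. Summing over $S$ proves the lemma. ∎

Otherwise, we show that a constant fraction of the electorate has a noticeable effect on the outcome. This step excludes rules like the one in Remark 1.

**Lemma 4.** *If $\pi\le3/4$, there are random profiles $Q$ and $R$, whose sizes are positive multiples of $N$ with sum at most $m^2N$, such that $\operatorname{Var}_Q\mathbb E_R f_a(R+Q)\ge c$ for all $a\in A$.*

*Proof.* Call a pair $(R,Q)$ *flat* if it satisfies three conditions:

- it is consistent;
- $f_a(R+Q)=f_a(R)$ for all $a\in F(Q)$;
- $f_a(R+Q)=f_a(Q)$ for all $a\in F(R)$.

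For a flat pair, the sets $F(R)$, $F(Q)$, and $F(R+Q)$ are either equal or pairwise disjoint. Indeed, a candidate in $F(R+Q)$ and in one of the other two sets lies in all three. If $F(R)$ and $F(Q)$ intersect, then $F(R+Q)$ is their intersection and has the same cardinality as each of them.

Now draw $m^2$ random profiles $X_1,\dots,X_{m^2}$ of size $N$, and fix an order on $A$. In the complete graph on $\{0,\dots,m^2\}$, color the edge $i<j$ by the first candidate in $F(X_{i+1}+\dots+X_j)$. Each triangle $i<j<h$ corresponds to the pair $(X_{i+1}+\dots+X_j,\ X_{j+1}+\dots+X_h)$. Suppose that all these pairs are flat. Then every triangle has either one color or three colors.

A folklore argument shows that the whole graph then has one color. If not, take a maximal monochromatic clique with at least two vertices and a vertex outside it. The edges from this vertex to the clique have distinct colors, all different from the color of the clique. So the clique has at most $m-1$ vertices. The neighbors of a vertex in one color form a monochromatic clique with that vertex, so every degree is at most $m(m-2)$. This contradicts the fact that every degree is $m^2$.

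In particular, $F(X_1)$ and $F(X_2)$ intersect and are therefore equal. However,
$$\Pr[F(X_1)=F(X_2)]\le\max_S\Pr[F(X_1)=S]\le3/4.$$
There are at most $m^6$ triangles, so for one of them the pair $(R,Q)$ fails to be flat with probability at least $1/(4m^6)$.

This pair is inconsistent with probability at most $K^{-10}$. By (M), after possibly exchanging $R$ and $Q$, there is thus a candidate $a$ such that $a\in F(Q)$ and $f_a(R+Q)>f_a(R)$ with probability at least $c$. Distinct values of $f_a$ differ by at least $1/m^2$. Using (M) again, we obtain
$$\mathbb E\big[\mathbf 1[a\in F(Q)]\,(f_a(R+Q)-f_a(R))\big]\ge c/m^2-K^{-10}.$$
Since $\mathbb Ef_a(R)=\mathbb Ef_a(R+Q)=1/m$, the left side is at most the standard deviation of $\mathbb E_Rf_a(R+Q)$. By neutrality, the resulting bound holds for all $a$. ∎

*Proof of Proposition 2.* By Lemma 3, we may assume that $\pi\le3/4$. Take $Q$ and $R$ from Lemma 4. We apply Lemma 2 with
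$$g=f_a,\qquad|P|=|Q|-M,\qquad r=|R|+M,\qquad\mathcal A=\{a\in F(Y)\},$$
and with $\mathcal E$ the sure event. Let $|Y|\le M$ be a multiple of $n$. The first assumption of Lemma 2 holds because both expectations equal $1/m$. The second holds with $\gamma=K^{-10}$ by (M). Moreover, $\kappa\le M/N=K^{-10}$.

Denote the resulting function by $u_a$. The functions $u_a$ do not depend on $|Y|$, form a scoring function by neutrality, and sum to zero.

First let $|Y|=M$, so that $P+Y$ plays the role of $Q$ and $Z$ that of $R$. Divide $Q$ into at most $m^2K^{10}$ blocks of size $M$. Lemma 4 and the Efron–Stein inequality give $V\ge cK^{-10}$. By Lemma 2(ii),
$$\sqrt M\,\|u_a\|\ge cK^{-5}-7K^{-10}\ge cK^{-5}.$$

Now let $s_a=u_a/\|u_a\|$, which is a normalized scoring function. For every admissible size of $Y$, Lemma 2(i) and Markov's inequality yield
$$\Pr\big[a\in F(Y),\ s_a(Y)\le-\sqrt M\big]\le\frac{3K^{-10}}{\sqrt M\,\|u_a\|}\le CK^{-5}.$$
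This is case (b). ∎

### A.3 Proof of Proposition 3

Let $s$ be the scoring function from case (b). Fix distinct candidates $a$ and $b$, and let $\tau$ be their transposition. Note that $s_d(\tau\beta)=s_d(\beta)$ for all $d\notin\{a,b\}$. We apply Lemma 2 with
$$g=f_a-f_b,\qquad r=K^5n,\qquad|P|=M-r,\qquad|Y|=kn\ \ (k\le K),$$
$$\mathcal E=\{s_d(P)\le-2\sqrt M\text{ for all }d\notin\{a,b\}\},\qquad\mathcal A=\{a\in F(Y)\}.$$
Thus $\kappa=kK^{-5}$.

The function $s$ is bounded by a constant, since it is normalized and $\mu$ has full support. By Hoeffding's inequality, every random profile $Z'$ of size at most $r$ satisfies
$$\Pr\big[|s_d(Z')|\ge\sqrt M\text{ for some }d\big]\le2m\,e^{-cK}\le CK^{-7}.\tag{3}$$

**Step 1: The assumptions of Lemma 2 hold with $\gamma=CK^{-5}$.** The event $\mathcal E$ is invariant under $\tau$, whereas $g$ changes sign. So both expectations in the first assumption are zero.

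Next, suppose that $\mathcal E$ occurs and that the event in (3) occurs neither for $Z$ nor for $Z+Y$. Then all candidates $d\notin\{a,b\}$ have score at most $-\sqrt M$ in both $X$ and $X+Y$. By case (b), we conclude that
$$\Pr\big[\mathcal E\text{ and }F(X)\cup F(X+Y)\not\subseteq\{a,b\}\big]\le CK^{-5}.$$
On profiles whose winners lie in $\{a,b\}$, we have $g=2f_a-1$. The second assumption therefore follows from (M) and the bound $\operatorname{inc}(M-kn,kn)\le K^{-10}$.

**Step 2: For $k=1$, we have $V\ge cK^{-6}$.** Put $U=P+Y$ and $\varphi(U)=\mathbb E_Z\,g(U+Z)$. Then $M/2\le|U|\le M$ and $\varphi(\tau U)=-\varphi(U)$. Define the events
$$\mathcal E'=\{s_d(U)\le-3\sqrt M\text{ for all }d\notin\{a,b\}\},\qquad\mathcal E''=\mathcal E'\cap\{s_b(U)\le-3\sqrt M\}.$$

The $m-1$ functions $s_d$ with $d\ne a$ have unit variance and pairwise correlation $-1/(m-1)$. Their covariance matrix is thus non-singular and depends only on $m$, so (G) gives $\Pr[\mathcal E'']\ge c$. By (3) and case (b), the probability that $\mathcal E''$ occurs and $F(U+Z)\ne\{a\}$ is at most $CK^{-5}$. Hence $\mathbb E[\mathbf 1_{\mathcal E''}\varphi]\ge c$, and consequently
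$$\mathbb E[\mathbf 1_{\mathcal E'}\varphi^2]\ge c.\tag{4}$$

We now generate $U$ in two stages. First draw ballots from $\mu$, and then apply $\tau$ to each of them according to an independent fair coin. This does not change the distribution of $U$. The event $\mathcal E'$ depends only on the first stage. Given the first stage, $\varphi$ has mean zero, because reversing all coins changes its sign.

Group the coins into at most $K^6$ blocks of size $n$, one of which belongs to $Y$. Let $Y'$ arise from $Y$ by tossing its coins again. We apply the Efron–Stein inequality conditionally on the first stage. As all blocks play the same role, (4) gives
$$c\le\tfrac12K^6\,\mathbb E\big[\mathbf 1_{\mathcal E'}\,(\varphi(P+Y)-\varphi(P+Y'))^2\big].$$

If $\mathcal E'$ occurs but $\mathcal E$ does not, then the event in (3) occurs for $Y$. Furthermore, $Y$ and $Y'$ are both distributed as random profiles and are independent of $P$. For every $P$, this implies
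$$\mathbb E\big[(\varphi(P+Y)-\varphi(P+Y'))^2\mid P\big]\le4\operatorname{Var}_Y\varphi(P+Y).$$
We obtain $c\le K^6(2V+CK^{-7})$, which proves this step for large $K$.

**Step 3: The comparison system.** Let $u_{ab}$ be the function from Lemma 2, which does not depend on $k$. Lemma 2(ii) for $k=1$ shows that
$$\sqrt n\,\|u_{ab}\|\ge cK^{-6}K^{5/2}-CK^{-5}\ge cK^{-7/2}.$$
Exchanging $a$ and $b$ preserves $\mathcal E$ and negates $g$, so $u_{ba}=-u_{ab}$. By neutrality, the functions $v_{ab}=u_{ab}/\|u_{ab}\|$ thus form a comparison system. Finally, Lemma 2(i) gives
$$\eta_{kn}\le\frac{CK^{-5}+kK^{-5}}{\sqrt k\cdot cK^{-7/2}}\le C\sqrt k\,K^{-3/2}.\qquad∎$$

### A.4 Proof of Proposition 4

The symmetry of $v$ implies that $t$ is a scoring function. Let $e_{ab}=v_{ab}-(t_a-t_b)$ and $\nu=\|e_{ab}\|$.

The space of antisymmetric arrays indexed by pairs of candidates is the orthogonal sum of two subspaces. The *gradients* are the arrays of the form $(y_a-y_b)$, and the *circulations* are the arrays with zero row sums. The arrays $(t_a-t_b)$ and $e$ are the projections of $v$ onto these subspaces. For $m=2$, we have $e=0$ and $\nu=0$.

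**Step 1: $\nu\le C(\eta_p^{1/3}+p^{-1/4})$.** We may assume that $m\ge3$ and $\nu>0$. We first compute the covariance of $v$ under $\mu$. For distinct $a,b,d$, the value $\theta=\mathbb E[v_{ab}v_{ad}]$ does not depend on the candidates. For disjoint pairs, $\mathbb E[v_{ab}v_{a'b'}]=0$, because the transposition of $a'$ and $b'$ changes its sign.

The projection $\Pi$ onto the gradients has entries $2/m$ on the diagonal, $1/m$ for the pairs $(a,b)$ and $(a,d)$, and $0$ for disjoint pairs. So the covariance operator of $v$ is $(1-2\theta)I+\theta m\Pi$, which is scalar on each of the two subspaces. It follows that $\|t_a-t_b\|^2=1-\nu^2$ and that, evaluated at the Gaussian vector $\Gamma$:

- $t$ and $e$ are independent;
- $e/\nu$ is a Gaussian of full support on the circulations, whose law depends only on $m$;
- $(t_a-t_b)$ is distributed as $\sigma(G_a-G_b)$, where $0\le\sigma\le1$ and the $G_a$ are independent standard Gaussians.

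Name the candidates $1,\dots,m$. Let $z$ be the circulation that sends $m$ units around the cycle $1\to2\to3\to1$ and, for each $d\ge4$, one unit around $1\to d\to2\to1$. Then $z_{12}$, $z_{23}$, $z_{31}$, and all $z_{1d}$ with $d\ge4$ are at least $1$. Consider the convex subset of $H$ defined by the following conditions:

- $|e_{ab}-\nu z_{ab}|\le\nu/4$ for all $a\neq b$;
- $|t_a-t_b|\le\nu/4$ for all $a,b\in\{1,2,3\}$;
- $t_d\le t_1$ for all $d\ge4$.

Under $\Gamma$, the first condition has probability at least $c$. The other two are independent of it. They hold whenever $|G_2-G_1|\le\nu/8$, $|G_3-G_1|\le\nu/8$, and $G_d\le G_1$ for all $d\ge4$, which has probability at least $c\nu^2$.

On this set, $v_{12}$, $v_{23}$, $v_{31}$, and all $v_{1d}$ with $d\ge4$ are at least $\nu/2$. So every candidate $a$ has an opponent $b$ with $v_{ab}\le-\nu/2$. Since $F$ always chooses some candidate, (G) yields
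$$m^2\eta_p\ge\frac\nu2\Big(c\nu^2-\frac C{\sqrt p}\Big).$$
Hence $\nu^2\le C/\sqrt p$ or $\nu^3\le C\eta_p$, which proves this step.

**Step 2: $\operatorname{dis}_q(t)\le C(\sqrt{\eta_q+\nu}+q^{-1/2})$.** We may assume that $\nu\le1/2$, since the bound is trivial otherwise. Then $\|t_a-t_b\|\ge1/2$. For a random profile $Y$ of size $q$, the identity $t_a-t_b=v_{ab}-e_{ab}$ gives
$$\mathbb E\big[\mathbf 1[a\in F(Y)]\,(t_a(Y)-t_b(Y))^-\big]\le(\eta_q+\nu)\sqrt q.$$

Let $\xi>0$. If $F(Y)\neq F_t(Y)$, then one of two events occurs for some pair $a\neq b$:

- $|t_a(Y)-t_b(Y)|\le\xi\sqrt q$;
- $a\in F(Y)$ and $t_a(Y)-t_b(Y)<-\xi\sqrt q$.

Indeed, if the first event occurs for no pair, then $F_t(Y)$ consists of a single candidate $b$, and $F(Y)$ contains some $a\ne b$. By (1) and Markov's inequality,
$$\operatorname{dis}_q(t)\le m^2\Big(2\xi+\frac C{\sqrt q}+\frac{\eta_q+\nu}\xi\Big).$$
Choosing $\xi=\sqrt{\eta_q+\nu}$, or letting $\xi\to0$ if this value is zero, proves the step. Substituting the bound on $\nu$ from Step 1 completes the proof. ∎
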